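\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Truncated Hilbert and Riesz Transforms]{A Short Proof of Quantitative Invertibility and Approximation for the Truncated Hilbert and Riesz Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of R\"uland's invertibility and approximation estimates for the Hilbert transform truncated to two disjoint intervals. A change of variables turns this operator into a restriction of the convolution with $1/\cosh$. Both estimates then follow from Plancherel's theorem, with the optimal exponent and with an explicit approximating function. We also prove the corresponding estimates for Riesz transforms and their variable coefficient perturbations, with exponent one in place of an unspecified power.
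\end{abstract}

\maketitle

\section{Introduction}

This note concerns two quantitative properties of the Hilbert transform
\[
Hf(x):=p.v.\int_{\R}\frac{f(t)}{x-t}\,dt .
\]
Let $I,J\subset\R$ be bounded open intervals with disjoint closures, and write $H_If:=H(\chi_If)$. The \emph{truncated Hilbert transform} $H_I:L^2(I)\to L^2(J)$ arises in tomography with incomplete data. It is compact and injective, it has dense range, and its adjoint is $-H_J$. This leads to a pair of dual questions:
\begin{itemize}
\item[Q:] \emph{How small can $H_Jg$ be on $I$, and how large must $f$ be for $H_If$ to approximate a given function on $J$?}
\end{itemize}
We know of three earlier approaches.
\begin{itemize}
\item[(a)] Alaifari, Pierce and Steinerberger \cite{APS16} proved a sharp lower bound by means of the singular value decomposition. They use a commuting Sturm--Liouville operator \cite{K10} and the asymptotics of the singular values \cite{KT12}.
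\item[(b)] R\"uland \cite{R19} answered both questions, up to an unspecified exponent, and also treated higher dimensions. Her proof uses the harmonic extension, a boundary interpolation inequality, a chain of balls shrinking towards $J$, a boundary regularity estimate and a variational problem.
\item[(c)] Garc\'ia-Ferrero and R\"uland \cite{GR20} recovered the sharp lower bound by expanding the kernel in a power series. They combine the stability of the Hausdorff moment problem \cite{T87} with quantitative analytic continuation. This is the simplest earlier proof known to us.
\end{itemize}
We show that none of these tools is needed.

\subsection{Main results and ideas}
All functions are real-valued. On an interval we use the norm $\|h\|_{H^1(J)}^2:=\|h\|_{L^2(J)}^2+|J|^2\|h'\|_{L^2(J)}^2$, which is infinite if $h\notin H^1(J)$. Under the normalization $J=(0,1)$ of \cite{R19} this is the usual norm. In the next two statements, $C$ depends only on $|I|/|J|$ and $\dist(I,J)/|J|$.

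\subsubsection{Almost invertibility}
The first result bounds the transform from below in terms of the oscillation of the function.

\begin{prop}\label{prop:inv}
For every $g\in H^1(J)\setminus\{0\}$,
\[
\|g\|_{H^1(J)}\le \exp\Big(C\,\frac{\|g\|_{H^1(J)}}{\|g\|_{L^2(J)}}\Big)\|H_Jg\|_{L^2(I)} .
\]
\end{prop}

\subsubsection{The cost of approximation}
The second result quantifies the density of the range.

\begin{prop}\label{prop:app}
For every $h\in L^2(J)$ and $\epsilon>0$ there is $f\in L^2(I)$ with
\[
\|h-H_If\|_{L^2(J)}\le\epsilon\quad\mbox{and}\quad
\|f\|_{L^2(I)}\le \exp\Big(C\,\frac{\|h\|_{H^1(J)}}{\epsilon}\Big)\|h\|_{L^2(J)} .
\]
\end{prop}

These are the main results of \cite{R19} (Propositions 1.1 and 1.2 of the arXiv version), with the exponents $\tilde\sigma,\sigma$ appearing there equal to one. This value is optimal, see \cite{APS16}.

\subsubsection{Main idea}
The operator from $I$ to $J$ is hard to diagonalize, but the operator from $I$ to the \emph{whole complement} of $I$ is not: in hyperbolic coordinates it is a convolution with symbol $\pi/\cosh(\pi\xi/2)$. An approximation on the complement is in particular one on $J$. So we extend $h$, discard its frequencies above $N$, and divide by the symbol. The error is $O(1/N)$ and the cost is $O(e^{\pi N/2})$.

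The diagonalization itself is classical. Up to a M\"obius map it is the Mellin diagonalization of Carleman's operator with kernel $1/(x+y)$ on the half-line \cite{C23}. See also \cite{KP59} for the finite Hilbert transform, and \cite{KT16}, where the same symbol appears for two touching intervals. Frequency cut-off is a standard regularization method \cite{EHN96}, and the duality between stability and approximation also underlies \cite{R19}. Our contribution is the observation that these facts already settle the problem with a gap.

\subsection{Higher dimensions and perturbations}
The remaining propositions of \cite{R19} concern Riesz transforms and variable coefficient versions of them. We prove these as well, again with exponent one. For Riesz transforms a positivity identity takes the place of propagation of smallness. For variable coefficients we quote the classical interior estimate for the Cauchy problem, and apply it once, at a fixed distance from the support of the function.

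\subsection{Organization of the article}
Section \ref{sec:H} contains the complete proofs of Propositions \ref{prop:inv} and \ref{prop:app}. The two extensions, which are not needed for these proofs, are treated in Sections \ref{sec:R} and \ref{sec:P}.

\section{Estimates for the Truncated Hilbert Transform}\label{sec:H}

Both propositions are invariant under affine changes of variable, so we assume that $I=(-1,1)$ and $\overline J\subset(1,\infty)$. We write $\hat q(\xi)=\int e^{-i\xi\cdot s}q(s)\,ds$, and we denote by $q_N$ the function with Fourier transform $\chi_{\{|\xi|\le N\}}\hat q$.

\subsection{Realization as a convolution}
Let $J^*:=\{r>0:\coth r\in J\}$. This is a bounded interval with closure in $(0,\infty)$. The substitutions $x=\tanh s$ and $t=\coth r$ show that
\[
Uf(s):=\frac{f(\tanh s)}{\cosh s},\qquad Vh(r):=\frac{h(\coth r)}{\sinh r}
\]
define unitary maps $U:L^2(I)\to L^2(\R)$ and $V:L^2(J)\to L^2(J^*)$.

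\begin{lem}\label{lem:conv}
For $f\in L^2(I)$ we have $VH_If=\sech*\,Uf$ on $J^*$. Moreover, $\widehat{\sech}(\xi)=\pi/\cosh(\pi\xi/2)$.
\end{lem}

\begin{proof}
Since $\coth r-\tanh s=\cosh(r-s)/(\sinh r\cosh s)$,
\[
VH_If(r)=\frac1{\sinh r}\int_{\R}\frac{f(\tanh s)}{\coth r-\tanh s}\,\frac{ds}{\cosh^2s}
=\int_{\R}\frac{Uf(s)}{\cosh(r-s)}\,ds .
\]
With $y=e^{2s}$, the Fourier transform of $\sech$ becomes Euler's integral $\int_0^\infty y^{z-1}(1+y)^{-1}dy=\pi/\sin(\pi z)$ at $z=(1-i\xi)/2$.
\end{proof}

\subsection{Applications: approximation and almost invertibility}

\begin{proof}[Proof of Proposition \ref{prop:app}]
Let $h\in H^1(J)$. Reflect $Vh$ evenly in both endpoints of $J^*$ and multiply by a fixed cut-off function. As $\coth$ and $1/\sinh$ are smooth on $\overline{J^*}$, this gives $q\in H^1(\R)$ with
\[
q=Vh\mbox{ on }J^*,\qquad \|q\|_{L^2(\R)}\le\sqrt3\,\|h\|_{L^2(J)},\qquad \|q'\|_{L^2(\R)}\le C_0\|h\|_{H^1(J)} .
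\]
For $N>0$ define $f\in L^2(I)$ by
\[
\widehat{Uf}(\xi):=\frac1\pi\cosh\Big(\frac{\pi\xi}{2}\Big)\,\widehat{q_N}(\xi).
\]
By Lemma \ref{lem:conv}, $VH_If=q_N$ on $J^*$. Plancherel's theorem therefore gives
\begin{align*}
\|h-H_If\|_{L^2(J)}&\le\|q-q_N\|_{L^2(\R)}\le N^{-1}\|q'\|_{L^2(\R)}\le C_0N^{-1}\|h\|_{H^1(J)},\\
\|f\|_{L^2(I)}&\le\pi^{-1}e^{\pi N/2}\|q\|_{L^2(\R)}\le e^{\pi N/2}\|h\|_{L^2(J)} .
\end{align*}
Take $N=C_0\|h\|_{H^1(J)}/\epsilon$. If $h\notin H^1(J)$, only the error bound is asserted. In that case we extend $Vh$ by zero and take $N$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inv}]
Put $\kappa:=\|g\|_{H^1(J)}/\|g\|_{L^2(J)}$, and apply Proposition \ref{prop:app} with $h=g$ and $\epsilon=\frac12\|g\|_{L^2(J)}$. Then
\begin{align*}
\|g\|_{L^2(J)}^2&=(g,g-H_If)_{L^2(J)}-(H_Jg,f)_{L^2(I)}\\
&\le\tfrac12\|g\|_{L^2(J)}^2+e^{2C\kappa}\|g\|_{L^2(J)}\|H_Jg\|_{L^2(I)} .
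\end{align*}
Hence $\|g\|_{H^1(J)}\le2\kappa e^{2C\kappa}\|H_Jg\|_{L^2(I)}\le e^{(2C+1)\kappa}\|H_Jg\|_{L^2(I)}$.
\end{proof}

\begin{rmk}
Taking adjoints in Lemma \ref{lem:conv} and extending $Vg$ by zero, we see that an exact identity lies behind the lower bound:
\[
\|H_Jg\|_{L^2(I)}^2=\frac\pi2\int_\R\frac{|\widehat{Vg}(\xi)|^2}{\cosh^2(\pi\xi/2)}\,d\xi\qquad\mbox{for all }g\in L^2(J).
\]
\end{rmk}

\section{The Higher Dimensional Case}\label{sec:R}

Let $n\ge2$, and let $\Omega_1,\Omega_2\subset\R^n$ be non-empty bounded open Lipschitz sets with disjoint closures. From now on $H^1$ carries its usual norm, and $\|\cdot\|$ denotes the $L^2$ norm on the domain of the function. Up to a normalizing constant, the vector of truncated Riesz transforms is the operator $T:L^2(\Omega_2)\to L^2(\Omega_1)^n$ given by
\begin{equation}\label{eq:T}
Tg:=\nabla u|_{\Omega_1},\qquad u(x):=\int_{\Omega_2}|x-t|^{1-n}g(t)\,dt .
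\end{equation}
The kernel of $T$ is odd, so $-T^*f$ is the sum $\sum_jR_j(\chi_{\Omega_1}f_j)$ of Riesz transforms, restricted to $\Omega_2$. The following statement thus contains \cite[Propositions 3.4 and 3.5]{R19}.

\begin{prop}\label{prop:R}
There is $C=C(\Omega_1,\Omega_2)$ with the following properties.
\begin{itemize}
\item[(a)] Every $g\in H^1(\Omega_2)\setminus\{0\}$ satisfies $\|g\|_{H^1}\le\exp(C\|g\|_{H^1}/\|g\|)\,\|Tg\|$.
\item[(b)] For $h\in H^1(\Omega_2)$ and $\epsilon>0$ there is $f\in L^2(\Omega_1)^n$ with $\|h-T^*f\|\le\epsilon$ and $\|f\|\le\exp(C(1+\|h\|_{H^1}/\epsilon))\,\|h\|$.
\end{itemize}
\end{prop}

We first reduce this to an estimate for low frequencies, using Tikhonov regularization \cite{EHN96}.

\begin{lem}\label{lem:red}
Let $T:L^2(\Omega_2)\to L^2(\Omega_1)^n$ be any bounded linear operator, and let $C_1>0$, $\theta\in(0,1)$. Suppose that for all $h\in H^1(\Omega_2)$ and $N\ge1$ there is $p\in L^2(\Omega_2)$ with
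\begin{equation}\label{eq:low}
\|h-p\|\le \frac{C_1}{N}\|h\|_{H^1},\qquad
|(g,p)|\le e^{C_1N}\|h\|\,\|g\|^{1-\theta}\|Tg\|^\theta\quad\mbox{for all }g\in L^2(\Omega_2).
\end{equation}
Then (a) and (b) hold with $C=C(C_1,\theta)$.
\end{lem}

\begin{proof}
Set $\alpha:=(N^2e^{C_1N})^{-2/\theta}$, $g:=\alpha(\alpha+T^*T)^{-1}h$ and $f:=Tg/\alpha$. Then $h-T^*f=g$, and pairing with $g$ gives $\|g\|^2+\alpha\|f\|^2=(g,h)$. It follows that
\[
\|g\|\le\|h\|,\qquad\|f\|\le\alpha^{-1/2}\|h\|,\qquad\|Tg\|\le\alpha^{1/2}\|h\|.
\]
By \eqref{eq:low} and the choice of $\alpha$,
\[
\|g\|^2\le(g,h-p)+(g,p)\le C_1N^{-1}\|g\|\,\|h\|_{H^1}+N^{-2}\|h\|^2 ,
\]
so that $\|g\|\le(C_1+1)\|h\|_{H^1}/N$. Taking $N=1+(C_1+1)\|h\|_{H^1}/\epsilon$ proves (b). Part (a) follows from (b) as in the proof of Proposition \ref{prop:inv}, since $\kappa\ge1$.
\end{proof}

We use two textbook facts. First, a bounded Lipschitz set has an extension operator which is bounded on both $L^2$ and $H^1$ \cite[Chapter VI]{S70}. Second, put $\lambda:=(n-1)/2$, and let $(Y_{kj})_j$ be a basis of the real harmonic polynomials on $\R^{n+1}$ which are homogeneous of degree $k$, orthonormal for the uniform probability measure on $S^n$. Then the generating function and the addition formula for Gegenbauer polynomials \cite[Chapter IV]{SW71} give
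\begin{equation}\label{eq:geg}
(1-2x\cdot s+|x|^2|s|^2)^{-\lambda}=\sum_{k\ge0}\frac{\lambda}{k+\lambda}\sum_jY_{kj}(x)Y_{kj}(s)\qquad\mbox{for }|x|,|s|<1.
\end{equation}
The series converges locally uniformly, together with its derivatives. We identify $\R^n$ with $\R^n\times\{0\}$.

The positivity of this kernel is an instance of the inversion positivity of Frank and Lieb \cite{FL10}. The device of bounding moments by pairing a positive power series kernel with the function itself appears in \cite[Section 2]{GR20}. Here we invert in a sphere inside $\Omega_1$, so that the pairing sees only the given data and no continuation is needed.

\begin{proof}[Proof of Proposition \ref{prop:R}]
We verify \eqref{eq:low} with $\theta=1/2$. After a translation and a dilation, $\Omega_1$ contains the closure of the unit ball $B$. The inversion $s^*:=s/|s|^2$ maps $\Omega_2$ onto a Lipschitz set $\Omega^*$ with closure in $B\setminus\{0\}$.

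\emph{Step 1: Positivity.} Let $G(s):=|s|^{-n-1}g(s^*)$ on $\Omega^*$, extended by zero. Substituting $t=s^*$ in \eqref{eq:T} gives
\[
u(x)=\int_{\Omega^*}(1-2x\cdot s+|x|^2|s|^2)^{-\lambda}G(s)\,ds .
\]
We insert \eqref{eq:geg}, apply $x\cdot\nabla$, and integrate against $G$:
\[
\sum_{k\ge1}\frac{k\lambda}{k+\lambda}\sum_j\Big(\int_{\Omega^*} G\,Y_{kj}\Big)^2=\int_{\Omega^*}G\;x\cdot\nabla u\,dx\le\|G\|\,\|Tg\| .
\]
As $k\lambda/(k+\lambda)\ge1/3$, each inner sum with $k\ge1$ is at most $M^2:=3\|G\|\,\|Tg\|\le C\|g\|\,\|Tg\|$.

\emph{Step 2: The Fourier transform.} For $\xi\in\R^n$, the polynomial $(|\xi|y-i\xi\cdot s)^k$ in $(s,y)\in\R^{n+1}$ is harmonic, homogeneous of degree $k$, and bounded by $|\xi|^k$ on $S^n$. We expand it in the $Y_{kj}$ and set $y=0$. The Cauchy--Schwarz inequality gives $|\int G(s)(\xi\cdot s)^kds|\le M|\xi|^k$ for $k\ge1$. Summing the exponential series, we obtain
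\[
|\hat G(\xi)-\hat G(0)|\le Me^{|\xi|}.
\]
To remove $\hat G(0)$, let $w(s):=\sum_{j=1}^n(1-\cos s_j)$, which is positive on $\overline{\Omega^*}$. Then $\widehat{wG}(\xi)$ is a combination of $\hat G(\xi)$ and the values $\hat G(\xi\pm e_j)$, with coefficients that sum to zero. Hence
\begin{equation}\label{eq:F}
|\widehat{wG}(\xi)|\le2nMe^{|\xi|+1}.
\end{equation}

\emph{Step 3: Conclusion.} Set $h^\sharp(s):=|s|^{1-n}h(s^*)/w(s)$. The map $h\mapsto h^\sharp$ is an isomorphism from functions on $\Omega_2$ to functions on $\Omega^*$, both in $L^2$ and in $H^1$, and $(g,h)=(wG,h^\sharp)$. Let $q$ be the extension of $h^\sharp$ to $\R^n$, and define $p$ by $p^\sharp=q_N|_{\Omega^*}$. By Plancherel's theorem and \eqref{eq:F},
\[
\|h-p\|\le C\|q-q_N\|\le \frac CN\|h\|_{H^1},\qquad |(g,p)|=|(wG,q_N)|\le CN^{n/2}e^{N}M\|h\| .
\]
This gives \eqref{eq:low}.
\end{proof}

\section{Variable Coefficient Perturbations}\label{sec:P}

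Let $n,\Omega_1,\Omega_2$ be as above, and let $a(x)$ be a smooth, bounded, symmetric, uniformly elliptic matrix on $\R^n$. We write $L:=\nabla_x\cdot a\nabla_x$ and $A:=\operatorname{diag}(a,1)$, and we denote points of $\R^{n+1}$ by $(x,y)$. For $g\in L^2(\Omega_2)$, let $u$ be the finite energy solution of $(L+\p_y^2)u=0$ in $\R^{n+1}_+$ with Neumann datum $\chi_{\Omega_2}g$. We extend $u$ evenly in $y$. Then
\begin{equation}\label{eq:weak}
\int_{\R^{n+1}}A\nabla u\cdot\nabla\varphi=2\int_{\Omega_2}g\,\varphi(\cdot,0)\qquad\mbox{for all }\varphi\in C_c^\infty(\R^{n+1}).
\end{equation}
The energy, trace and Sobolev inequalities give $\|u\|_{H^1(D)}\le C_D\|g\|$ for every bounded open set $D$. Away from $S:=\overline{\Omega}_2\times\{0\}$, the function $u$ solves the homogeneous equation. By interior regularity, the truncated generalized Riesz transform
\[
Tg:=\nabla_xu(\cdot,0)|_{\Omega_1}
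\]
is therefore bounded from $L^2(\Omega_2)$ to $L^2(\Omega_1)^n$. The next statement corresponds to \cite[Propositions 4.1 and 4.2]{R19}.

\begin{prop}\label{prop:P}
Assertions (a) and (b) of Proposition \ref{prop:R} hold for this operator $T$, with $C=C(\Omega_1,\Omega_2,a)$.
\end{prop}

We quote the interior H\"older stability of the Cauchy problem in the following standard form; see \cite{LR95}, or \cite[Theorems 1.7 and 5.1]{ARRV09} together with Caccioppoli's inequality. Let $D\subset\R^{n+1}$ be bounded, open and connected. Let $\Sigma\Subset D$ be an $n$-dimensional ball in $\{y=0\}$, and let $K\Subset D$ be open. Then there are $C>0$ and $\theta\in(0,1)$ such that every solution $v\in H^1(D)$ of $(L+\p_y^2)v=0$ in $D$ satisfies
\begin{equation}\label{eq:cauchy}
\|v\|_{H^1(K)}\le C\big(\|v\|_{H^1(\Sigma)}+\|\p_yv\|_{L^2(\Sigma)}\big)^\theta\|v\|_{H^1(D)}^{1-\theta}.
\end{equation}
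This estimate says nothing near $S$, where $g$ lives. We reach $S$ by Green's formula. The test functions are sums of eigenfunctions lifted to one more variable, a device taken from \cite{LR95,JL99}.

\begin{proof}[Proof of Proposition \ref{prop:P}]
We verify \eqref{eq:low}. Fix an open ball $B'\supset\overline\Omega_2$ in $\R^n$, and put $Z:=B'\times(-1,1)$. Fix $\eta\in C_c^\infty(Z)$ with $\eta=1$ near $S$, and an open set $K$ with $\supp\nabla\eta\subset K\Subset Z\setminus S$.

\emph{Step 1: Smallness on $K$.} Choose a ball $\Sigma\Subset\Omega_1\times\{0\}$. Let $D$ be a large ball centred at the origin with $S$ removed, so that $D$ is connected. Let $v$ be $u$ minus its mean over $\Sigma$. Then $\|v\|_{H^1(D)}\le C\|g\|$. On $\Sigma$ we have $\p_yv=0$ by evenness, and $\|v\|_{H^1(\Sigma)}\le C\|Tg\|$ by Poincar\'e's inequality. Thus \eqref{eq:cauchy} yields
\begin{equation}\label{eq:K}
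\|v\|_{H^1(K)}\le C\|g\|^{1-\theta}\|Tg\|^\theta .
\end{equation}

\emph{Step 2: Green's formula.} Let $(\phi_k)$ be an orthonormal basis of Dirichlet eigenfunctions of $-L$ on $B'$, with eigenvalues $\mu_k^2$, $\mu_k>0$. Extend $h$ to $q=\sum_kc_k\phi_k\in H^1_0(B')$, with $\|q\|\le C\|h\|$ and $\|q\|_{H^1}\le C\|h\|_{H^1}$. Set
\[
P(x,y):=\sum_{\mu_k\le N}c_k\phi_k(x)\cosh(\mu_ky),\qquad p:=P(\cdot,0)|_{\Omega_2}.
\]
Since $\sum_k\mu_k^2c_k^2\le C\|h\|_{H^1}^2$, we have $\|h-p\|\le CN^{-1}\|h\|_{H^1}$. Moreover, $(L+\p_y^2)P=0$ in $Z$, and orthogonality gives $\|P\|_{H^1(Z)}\le CNe^N\|h\|$. We test \eqref{eq:weak} with $\eta P$, test the equation for $P$ with $\eta v$, and subtract:
\[
2|(g,p)|=\Big|\int_KA\nabla\eta\cdot(P\nabla v-v\nabla P)\Big|\le CNe^N\|h\|\,\|v\|_{H^1(K)} .
\]
Together with \eqref{eq:K} this gives \eqref{eq:low}, and Lemma \ref{lem:red} completes the proof.
\end{proof}

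\end{document}
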